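\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hist}{\mathcal{H}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{$\sigma$-Porosity of the set of attractors of weak iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.}
We study the attractors of finite systems of weak contractions of a convex body in a Banach space, viewed as points of the space of compact sets with the Hausdorff metric. We prove that they form a $\sigma$-porous set if and only if the Banach space is infinite dimensional. In finite dimensions, even the attractors of pairs of weak contractions fail to form a $\sigma$-upper porous set. This gives negative answers to a question of Klinga, Kwela and Staniszewski and to a question of Klinga and Kwela. We also show that the larger class of attractors of weak generalised iterated function systems is always meagre.
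\end{abstract}

\section{Introduction}

A compact set $K$ is the attractor of an iterated function system $f_1,\dots,f_N$ if
$K=f_1(K)\cup\dots\cup f_N(K)$. Several authors have investigated how many compact sets arise in this way. E.~D'Aniello and T.~H.~Steele prove in~\cite{DS1} that the attractors of systems of strict contractions of $[0,1]^d$ form a meagre set with respect to the Hausdorff metric. P.~Klinga, A.~Kwela and M.~Staniszewski improve this to $\sigma$-lower porosity in~\cite[Theorem~3.1]{KKS}.

A mapping $f$ between metric spaces is a \emph{weak contraction} if
\[
d(f(x),f(y))<d(x,y)\qquad\text{whenever }x\neq y.
\]
Systems of weak contractions have more attractors, which we call \emph{weak attractors}. These still form a meagre set, see~\cite{BM,DS2,KKS}, and \cite[Question~4.4]{KKS} asks whether this set is $\sigma$-lower porous. Klinga and Kwela return to this open problem in~\cite{KK}. They show that the attractors of strict contractions of $[0,1]$ do not satisfy the demanding condition of $\sigma$-strong porosity, and they ask whether the remaining weak attractors do.

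We answer both questions in the negative. For every $d\geq1$, the weak attractors in $[0,1]^d$ cannot be covered by countably many upper porous sets, and upper porosity is weaker than both lower and strong porosity. The result holds for all norms and all convex bodies, and two mappings suffice. In infinite dimensional Banach spaces, on the other hand, we prove that the weak attractors do form a $\sigma$-lower porous set.

In the generalised iterated function systems of R.~Miculescu and A.~Mihail, the mappings are defined on a finite power of the space. {\L}.~Ma\'slanka and F.~Strobin show in~\cite{MS} that a typical compact subset of a Hilbert space is not the attractor of such a system of strict contractions. We extend this to weak contractions and to all complete metric spaces without isolated points.

Our proofs use three known techniques. Porosity is excluded by the argument behind Foran's lemma, see~\cite{Zaj}. To extend contractions without Kirszbraun's theorem we precompose with localised perturbations of the identity whose Lipschitz constants are close to one, as C.~Bargetz and M.~Dymond do in~\cite{BD}; the radial mappings we use for this are of the kind found in~\cite[Lemma~3.1]{DM}. Finally, the two smallness results rest on making one part of a set much richer than the rest, an idea which appears in the work~\cite{BM} of R.~Balka and A.~M\'ath\'e.

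We write $B(x,r)$ for open balls. A subset $P$ of a metric space has an \emph{$\alpha$-hole near $x$ at scale $\varepsilon$} if $B(y,\alpha\varepsilon)\cap P=\emptyset$ for some $y$ with $d(x,y)\leq\varepsilon$. We call $P$ \emph{lower porous} if each $x\in P$ admits an $\alpha>0$ such that this happens for all sufficiently small $\varepsilon$. If it is only required for some sequence of scales tending to zero, $P$ is called \emph{upper porous}. The prefix $\sigma$ refers to countable unions of such sets. These notions are surveyed in~\cite{Zaj}.

\section{Construction}

Throughout, $X\neq\{0\}$ is a real Banach space and $C\subseteq X$ is a closed convex set with non-empty interior. For a metric space $M$, let $\K(M)$ be the space of its non-empty compact subsets with the Hausdorff metric $d_H$. Let $\W_N$ be the set of all $K\in\K(C)$ such that $K=\bigcup_{i=1}^Nf_i(K)$ for some weak contractions $f_i\colon C\to C$, and put $\W=\bigcup_N\W_N$. We prove the following theorems.

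\begin{theorem}\label{thm:finite}
If $X$ is finite dimensional, then $\W_2$ is not $\sigma$-upper porous in $\K(C)$. Moreover, $\W\cap\mathcal U$ is not $\sigma$-upper porous for any non-empty open set $\mathcal U\subseteq\K(C)$.
\end{theorem}

\begin{theorem}\label{thm:infinite}
If $X$ is infinite dimensional, then $\W$ is $\sigma$-lower porous in $\K(C)$.
\end{theorem}

In the third theorem, powers of $K$ carry the maximum metric.

\begin{theorem}\label{thm:gifs}
Let $M$ be a complete metric space without isolated points. The set of all $K\in\K(M)$ such that $K=\bigcup_{i=1}^Nf_i(K^m)$ for some $N,m\geq1$ and weak contractions $f_i\colon K^m\to K$ is meagre.
\end{theorem}

Most of our work concerns Theorem~\ref{thm:finite}. Until its proof is complete we assume that $X=\R^d$, with coordinates chosen so that $\|\cdot\|\leq\|\cdot\|_\infty$. Fix a finite set $S\subseteq\Q^d$ in the interior of $C$ which contains three distinct points $o,q,q'$ with
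\begin{equation}\label{eq:seed}
\|q-q'\|<\dist(o,S\setminus\{o\}).
\end{equation}
Let $\kappa>0$ be so small that the closed $\kappa$-neighbourhood of $\conv S$ lies in $C$. The theorem reduces to the next lemma.

\begin{lemma}\label{lem:main}
The set $\{K\in\W_{|S|-1}\colon d_H(K,S)\leq\kappa\}$ is not $\sigma$-upper porous.
\end{lemma}

We will grow compact sets from $S$ by two kinds of operations. \emph{Free moves} are rare but otherwise arbitrary, and they let us enter any proposed hole. \emph{Steps} follow a fixed schedule, and they create enough spare points to make the limit a weak attractor whatever the free moves were.

We first describe the schedule. For integers $s\geq1$ define the sets of \emph{digits}
\[
\Delta_s=\{z\in s^{-1}\Z^d\colon\|z\|\leq s\}.
\]
Choose an integer $D\geq2$ with $|\Delta_s|\leq D^s$ for all $s$, and put
\[
Q_k=D^k,\qquad \Lambda_k=2(k+1)^2Q_{k+1}2^{Q_{k+1}}.
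\]
Points will carry \emph{labels} from $\{0,1,2,\dots\}\cup\{\infty\}$. The steps are numbered $3,4,5,\dots$, and \emph{phase} $k\geq1$ consists of the steps $i$ with $I_{k-1}<i\leq I_k$. Here $I_0=2$ and, recursively,
\begin{gather*}
E_k(j)=\Lambda_k^{I_{k-1}+1-j},\qquad \nu_k(j)=I_{k-1}+E_k(0)+j\qquad(0\leq j\leq I_{k-1}),\\
I_k=\nu_k(I_{k-1}).
\end{gather*}
The first $E_k(0)$ steps of phase $k$ are called \emph{central}. Each of them \emph{acts on} the label $0$ with \emph{multiplicity} one, and the last of them is $\nu_k(0)$. For $1\leq j\leq I_{k-1}$, step $\nu_k(j)$ acts on the label $j$ with multiplicity $E_k(j)$. No step acts on $\infty$, and we put $E_k(\infty)=0$. Since $\Lambda_k\geq2Q_k$, we have
\begin{equation}\label{eq:quota}
Q_k(1+E_k(j'))\leq E_k(j)\qquad\text{for }j<j'\text{ in }\{0,\dots,I_{k-1},\infty\}.
\end{equation}
For a central step $i$ of phase $k$ put $i^*=\nu_{k+1}(i)-1$. The label $i$ is called \emph{young} as long as step $i^*$ has not been carried out. No other labels are ever young.

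Step $i$ is carried out at an odd time $\tau_i$, where $0<\tau_3<\tau_4<\dots$ will be chosen in Lemma~\ref{lem:levels}. Define the \emph{budget} by $b(m)=k-2$ if $\tau_i\leq m<\tau_{i+1}$ for a step $i$ of a phase $k\geq2$, and by $b(m)=0$ at all earlier times. Then $b$ is non-decreasing and unbounded, and $b(m+1)\leq b(m)+1$.

Fix a transcendental number $\rho\in(0,1/9)$ and let $e$ be the first coordinate vector. Put $\lambda_j=1+1/j$ for $1\leq j<\infty$ and $\lambda_0=\lambda_\infty=1$. A \emph{history} is a sequence $V=(V_m)_{m\geq0}$ of finite labelled sets of the following form. We have $V_0=S$, where $o,q,q'$ have the labels $0,1,2$ and all other points have the label $\infty$. The set $V_m$ arises by replacing each point of $V_{m-1}$ by its \emph{successors}, according to these rules.
\begin{enumerate}[(a)]
\item Suppose that $m=\tau_i$ and that step $i$ acts on $j$ with multiplicity $E$. Then every point is a successor of itself and keeps its label. Each point $v$ with label $j$ has the additional successors
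\[
v+\rho^m\frac{l}{mE}\,e,\qquad l=1,\dots,E.
\]
These are called \emph{new points} and have the label $i$.
\item At an even time $m$ we may make a \emph{free move} of any \emph{strength} $s\geq1$. For each $v\in V_{m-1}$ we choose a non-empty set $Z_v\subseteq\Delta_s$. If $v$ has label $j$, its successors are
\[
v+\lambda_j\rho^mz,\qquad z\in Z_v.
\]
If $j$ is young, they all have the label $j$. Otherwise the successor with the lexicographically least digit has the label $j$, and the others have the label $\infty$.
\item At all other times nothing changes.
\end{enumerate}
The coordinates of a point of $V_m$ are polynomials in $\rho$ with rational coefficients, and different lines of descent give different coefficients. Hence each point has a unique line of descent from $S$. Note also that each point has a successor with its own label, and that each of the labels $0$ and $1$ occurs exactly once in $V_m$.

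Let $c(m)$ be the sum of the strengths of all free moves up to time $m$. The history is \emph{admissible} if $c(m)\leq b(m)$ for all $m$. In this case, as $b(m)\leq m$, the total displacement along any line of descent after time $t$ is at most
\[
\theta(t)=\sum_{m>t}2m\rho^m.
\]
So $V_m$ converges to a compact set $K(V)$, which consists of the limits of all lines of descent. Put
\[
\F=\{K(V)\colon V\text{ is admissible}\}.
\]

For a finite set $A$, let $\delta(A)$ be the minimum of $\kappa$ and the least distance between two points of $A$. Let $\eta_n=10^{-n}$.

\begin{lemma}\label{lem:levels}
The times $\tau_i$ can be chosen so that the following holds. For every admissible history there are times $t_2=0$ and $t_n\in[\tau_n,\tau_{n+1})$, $n\geq3$, such that all descendants of any $v\in V_{t_n}$ lie within distance $\eta_n^2\delta(V_{t_n})$ of $v$.
\end{lemma}

\begin{proof}
Nothing moves before time $\tau_3$, so for $n=2$ it is enough that $\theta(\tau_3-1)\leq\eta_2^2\delta(S)$. Suppose that $\tau_3,\dots,\tau_n$ have been chosen and put $\beta=b(\tau_n)$. For each $t\geq\tau_n$, only finitely many sets $V_t$ can be produced by the steps $3,\dots,n$ together with free moves of total strength at most $\beta$. Choose $G(t)>t$ with $\theta(G(t))\leq\eta_n^2\delta(V_t)$ for all of them. Put $m_0=\tau_n$ and $m_{l+1}=G(m_l)$, and let $\tau_{n+1}>m_{\beta+1}$ be odd.

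An admissible history has at most $\beta$ free moves before time $\tau_{n+1}$. Thus one of the intervals $(m_l,m_{l+1}]$, $0\leq l\leq\beta$, contains none, and we take $t_n=m_l$.
\end{proof}

We fix such times $\tau_i$. The case $n=2$ shows that each $K\in\F$ satisfies $d_H(K,S)\leq\kappa$, and so $\F\subseteq\K(C)$.

\begin{lemma}\label{lem:nonporous}
The set $\F$ cannot be covered by countably many upper porous subsets of $\K(C)$.
\end{lemma}

\begin{proof}
Suppose that $\F\subseteq\bigcup_{j\geq0}P_j$, where each $P_j$ is upper porous. We construct finite initial segments $w_0,w_1,\dots$ of admissible histories, each properly extending the previous one. Write $|w_j|$ for the last time in $w_j$, and let $\Hist_j$ be the set of admissible histories which extend $w_j$ and satisfy
\[
c(m)\leq8^{-j}b(m)\qquad\text{for all }m\geq|w_j|.
\]
Start with $w_0=(S)$ and suppose that $\Hist_j\neq\emptyset$. If $K(V)\notin\overline{P_j}$ for some $V\in\Hist_j$, let $w$ be an initial segment of $V$ which extends $w_j$ and is so long that no admissible extension of $w$ has its limit in $P_j$. This is possible because $\theta(t)\to0$. If there is no such $V$, let $w=w_j$. In both cases we obtain $w_{j+1}$ by prolonging $w$ without free moves until $c(m)\leq8^{-j-1}b(m)$. Then $\emptyset\neq\Hist_{j+1}\subseteq\Hist_j$.

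The union $V$ of the segments $w_j$ belongs to every $\Hist_j$. Let $K=K(V)$ and choose $j$ with $K\in P_j$. The second case must have occurred for this $j$, that is,
\begin{equation}\label{eq:dense}
K(V')\in\overline{P_j}\qquad\text{for all }V'\in\Hist_j.
\end{equation}

Let $m>|w_{j+1}|$ be even and so large that $\beta:=8^{-j-1}b(m)\geq1$. Consider any $L\in\K(C)$ with $d_H(K,L)\leq\rho^m$. For $n\geq0$, the displacements in $V$ at time $m+n$ are at most $2(\beta+n)\rho^{m+n}$. These bounds add up to at most $3\beta\rho^m$, so
\[
d_H(V_{m-1},L)\leq4\beta\rho^m.
\]
Put $s=\lceil5\beta\rceil$. Suppose that $v\in V_{m-1}$ has label $l$ and that $x\in L$ satisfies $\|x-v\|\leq4\beta\rho^m$. Rounding the coordinates of $(x-v)/(\lambda_l\rho^m)$ gives a digit $z\in\Delta_s$ with
\[
\|v+\lambda_l\rho^mz-x\|\leq\rho^m/s.
\]
Let $Z_v$ be the set of all digits so obtained from $v$; it is non-empty. Let $V'$ agree with $V$ before time $m$, make the free move $(Z_v)$ at time $m$, and make no free moves afterwards. The total strength of its free moves is at most $\beta+s\leq8\beta=8^{-j}b(m)$, so $V'\in\Hist_j$. Furthermore $d_H(V'_m,L)\leq\rho^m/s$, and the later steps displace points by at most $\rho^m/m$ in total. By~\eqref{eq:dense},
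\[
\dist(L,P_j)\leq\Bigl(\frac1s+\frac1m\Bigr)\rho^m.
\]
Every small $\varepsilon$ lies in $(\rho^{m+2},\rho^m]$ for some even $m$, and $s\to\infty$ as $m\to\infty$. Hence, for each $\alpha>0$, the set $P_j$ has no $\alpha$-holes near $K$ at sufficiently small scales. This contradicts its upper porosity.
\end{proof}

It remains to show that $\F\subseteq\W_{|S|-1}$. Fix an admissible history with limit $K$, and times $t_n$ as in Lemma~\ref{lem:levels}. For $n\geq2$ write
\[
T_n=V_{t_n},\qquad\delta_n=\delta(T_n),\qquad R_n=\eta_n\delta_n,\qquad r_n=\eta_n^2\delta_n.
\]
Each $x\in K$ lies within $r_n$ of exactly one point $x[n]$ of $T_n$, namely its ancestor. For $u\in T_n$ we call $K_u=\{x\in K\colon x[n]=u\}$ a \emph{cluster of level $n$}, and we give it the label of $u$. In this notation $u$ is always understood together with its level. The clusters of each level partition $K$ into non-empty compact sets. A free move at a time in $(t_{n-1},t_n]$ is said to occur \emph{at level $n$}.

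\begin{lemma}\label{lem:extension}
Let $h\colon K\to K$ have the following properties.
\begin{enumerate}[(i)]
\item There is a mapping $G\colon X\to\conv S$ with $\lip(G)<1$ and $h(x)[2]=G(x[2])$ for all $x\in K$.
\item For every $n\geq3$ and $u\in T_{n-1}$ there is $\mu\in[0,1-n^{-2}]$ such that
\[
h(x)[n]-h(y)[n]=\mu\,(x[n]-y[n])\qquad\text{for all }x,y\in K_u.
\]
\end{enumerate}
Then $h$ extends to a weak contraction $F\colon X\to C$.
\end{lemma}

\begin{proof}
By assumption, $h_n(x[n]):=h(x)[n]$ defines a mapping $h_n\colon T_n\to T_n$. Below, Lipschitz bounds for continuous mappings are checked separately on finitely many balls, annuli and the complement of their union. This suffices, because every segment splits into finitely many corresponding subsegments.

For $0<r<R$, let $\chi_{r,R}$ equal $1$ on $[0,r]$, vanish on $[R,\infty)$ and be affine in between. Applying the inequality
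\[
\bigl\|\varphi(\|x\|)x-\varphi(\|y\|)y\bigr\|
\leq|\varphi(\|x\|)|\,\|x-y\|+\bigl|\varphi(\|x\|)-\varphi(\|y\|)\bigr|\,\|y\|
\]
with $\|y\|\leq\|x\|$, we see that $x\mapsto(1-R/\|x\|)^+x$, with value $0$ at $0$, is $1$-Lipschitz, and that $x\mapsto\chi_{r,R}(\|x\|)x$ is $R/(R-r)$-Lipschitz.

Let $\Phi_n\colon X\to X$ be the identity outside the balls $B(v,\delta_n/2)$, $v\in T_n$, and define it on these balls by
\[
\Phi_n(v+x)=v+(1-2\eta_n)^{-1}(1-R_n/\|x\|)^+x.
\]
Then $\lip(\Phi_n)\leq(1-2\eta_n)^{-1}$. Let $U_n$ be the union of the disjoint closed balls of radius $R_n$ centred at the points of $T_n$. The mapping $\Phi_n$ sends each of these balls to its centre.

Let $n\geq3$ and $u\in T_{n-1}$. By (ii), there is a vector $a$ such that
\[
h_n(v)-h_{n-1}(u)=a+\mu(v-u)
\]
for all descendants $v\in T_n$ of $u$. As $h_n(v)$ descends from $h_{n-1}(u)$, we have $\|a\|\leq2r_{n-1}$. Define
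\[
H_n(u+x)=\chi_{r_{n-1},R_{n-1}}(\|x\|)\,(a+\mu x)\qquad\text{for }\|x\|\leq R_{n-1},
\]
and let $H_n=0$ outside $U_{n-1}$. Then $\|H_n(x)\|\leq2\eta_{n-1}\kappa$ for all $x$. Since $5\eta_{n-1}<n^{-2}$,
\begin{equation}\label{eq:lip}
\lip(H_n\circ\Phi_n)\leq\frac{1-n^{-2}+2\eta_{n-1}}{(1-\eta_{n-1})(1-2\eta_n)}<1.
\end{equation}
Step $n$ gives some point of $T_{n-1}$ at least two descendants in $T_n$, so $\delta_n\leq2r_{n-1}$. Therefore each ball $B(v,\delta_n/2)$, $v\in T_n$, lies in the ball of $U_{n-1}$ centred at the ancestor of $v$. It follows that $U_n\subseteq U_{n-1}$ and that $H_n\circ\Phi_n$ vanishes outside $U_{n-1}$.

For the first term we use the following observation. If $\lip(G)<1-2\eta_2$, then $F_2:=G\circ\Phi_2$ is a strict contraction. In general we may replace $\eta_2$ by any smaller positive number before choosing $\tau_3$ in Lemma~\ref{lem:levels}, since all requirements on $\eta_2$ are upper bounds. To make this choice independent of $h$, note that there are only finitely many mappings $S\to S$. For each one which extends to a strict contraction $X\to\conv S$ we fix such an extension, and we take $\eta_2\leq10^{-2}$ so small that all these extensions have Lipschitz constant less than $1-2\eta_2$. This value, which depends only on $S$, is the value of $\eta_2$ used throughout the paper, and we let $G$ be the fixed extension of $h_2$.

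Now put $F_n=F_{n-1}+H_n\circ\Phi_n$ for $n\geq3$. By induction, $F_n$ has the constant value $h_n(v)$ on the ball of $U_n$ centred at $v$. Also, $F_n$ equals $F_{n-1}$ outside $U_{n-1}$, and it differs from $H_n\circ\Phi_n$ by a constant on each ball of $U_{n-1}$. So~\eqref{eq:lip} gives $\lip(F_n)<1$ for all $n$.

The $F_n$ converge uniformly to a non-expansive mapping $F$ whose values lie within $\kappa$ of $\conv S$, and hence in $C$. For $x\in K$ we have $F(x)=\lim h_n(x[n])=h(x)$. Given $x\neq y$ in $X$, choose $n$ with $2R_n<\|x-y\|$. The segment from $x$ to $y$ contains a non-degenerate subsegment outside $U_n$, on which $F=F_n$. Thus $\|F(x)-F(y)\|<\|x-y\|$.
\end{proof}

We call a mapping $h$ from a cluster into $K$ \emph{flat} if, for all $n\geq3$,
\[
x[n-1]=y[n-1]\quad\Longrightarrow\quad h(x)[n]=h(y)[n].
\]
This is condition (ii) with $\mu=0$. A \emph{$k$-cell} is either a cluster with a label $j\in\{1,\dots,I_{k-1}\}$ and of level $\nu_k(j)-1$, or a cluster with label $\infty$ and of level $I_k$.

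We will count cells as follows. Up to time $t_{I_{k+1}}$ the free moves have total strength at most $k-1$, so they allow at most $Q_k$ sequences of digits. A line of descent from a given point which avoids new points is determined by its digits. Consequently, any disjoint family of clusters of level at most $I_{k+1}$ which are reached from one point by such lines has at most $Q_k$ members. If new points from one specified step of multiplicity $E$ are allowed, the bound becomes $Q_k(1+E)$.

\begin{lemma}\label{lem:flat}
Let $u\in T_m$ have a label $j\leq I_{k-1}$, where $m$ is smaller than every step of phase $k$ acting on $j$. Let $A$ be a $k$-cell with a label $j'>j$. Then there is a flat mapping of $K_u$ onto $A$.
\end{lemma}

\begin{proof}
Call $(u,A)$ a \emph{$k$-pair} if it satisfies these assumptions. We first split a $k$-pair into $(k+1)$-pairs.

If $j'=\infty$, then $A$ is a disjoint union of at most $Q_k$ $(k+1)$-cells with label $\infty$. Suppose that $j'$ is finite and put $j''=\nu_k(j')$. From the level of $A$ onwards, neither $j'$ nor $j''$ is young. Among the clusters of level $\nu_{k+1}(j')-1$ in $A$, exactly one has label $j'$, and it is a $(k+1)$-cell. The others have the labels $j''$ or $\infty$. We divide them into clusters of level $\nu_{k+1}(j'')-1$. Those with label $j''$ are $(k+1)$-cells. The rest have label $\infty$, and we divide them into clusters of level $I_{k+1}$. The only new points used to reach these cells come from step $j''$.

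In both cases, $A$ is therefore partitioned into at most $Q_k(1+E_k(j'))\leq E_k(j)$ $(k+1)$-cells, by~\eqref{eq:quota}. All of them have labels greater than $\nu_k(j)$, except for the single cell with label $j'$ when $j'$ is finite.

Among the descendants of $u$ in $T_{\nu_k(j)}$ there is one with label $j$, which we assign to the exceptional cell if there is one. There are at least $E_k(j)$ further descendants whose labels are steps of phase $k$ acting on $j$, and hence are at most $\nu_k(j)$. We assign distinct ones to the other cells. Each cell then forms a $(k+1)$-pair with the point assigned to it.

Repeat this splitting indefinitely. Every $x\in A$ lies in a nested sequence of cells, and the clusters of the points assigned to them shrink to a point $p(x)\in K_u$. We claim that
\begin{equation}\label{eq:expand}
p(x)[n-1]=p(y)[n-1]\quad\Longrightarrow\quad x[n]=y[n].
\end{equation}
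For $x\neq y$, consider the last pair whose cell contains both points. Say it is a $k'$-pair whose point has label $l$. The level of its cell is at least $\nu_{k'}(l)$, so $x$ and $y$ have the same ancestor in $T_{\nu_{k'}(l)}$. By construction, $p(x)$ and $p(y)$ do not. The hypothesis of~\eqref{eq:expand} thus forces $n\leq\nu_{k'}(l)$, and the claim follows.

We now choose a point $x_w\in A$ for $w=u$ and for each descendant $w\in T_n$ of $u$, $n>m$. If $K_w$ meets $p(A)$, choose it so that $p(x_w)\in K_w$. Otherwise put $x_w=x_{w'}$, where $w'\in T_{n-1}$ is the ancestor of $w$. By~\eqref{eq:expand}, $x_w[n]=x_{w'}[n]$ in both cases. Hence $h(y):=\lim_nx_{y[n]}$ exists in $A$ for each $y\in K_u$, and
\[
h(y)[n]=x_{y[n-1]}[n]\qquad\text{for }n>m.
\]
For $n\leq m$, the point $h(y)[n]$ does not depend on $y$, because $A$ is a cluster of level greater than $m$. So $h$ is flat. The last display and~\eqref{eq:expand} also give $h(p(x))=x$ for all $x\in A$.
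\end{proof}

Lemma~\ref{lem:flat} cannot cover the cluster $K_o$ of $o\in T_2$, which has the least label. To cover $K_o$ we use that there are far more central steps in a phase than there are ways in which free moves can deform the points they create. Most of these points therefore develop into slightly smaller copies of earlier ones.

\begin{lemma}\label{lem:centre}
There is a mapping of $K$ onto $K_o$ which satisfies the assumptions of Lemma~\ref{lem:extension}.
\end{lemma}

\begin{proof}
Let $\omega\in K_o$ be the point all of whose ancestors have label $0$. For $n\geq3$ put
\[
O_n=\{x\in K\colon x[n-1]=\omega[n-1],\ x[n]\neq\omega[n]\}.
\]
These sets partition $K_o\setminus\{\omega\}$. For a central step $i$, let $B_i\subseteq O_i$ be the set of points of $K$ descending from the new point of step $i$.

Fix a phase $k$. For each central step $i$ of this phase, $B_i$ is a disjoint union of at most $Q_k$ $(k+1)$-cells: take its clusters of level $i^*$ with label $i$, and divide the remainder, which has label $\infty$, into clusters of level $I_{k+1}$. Likewise, the part of $\bigcup_{I_{k-1}<n\leq I_k}O_n$ outside the sets $B_i$ is a disjoint union of at most $Q_k$ $(k+1)$-cells with label $\infty$.

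Call a central step $i$ of phase $k$ \emph{clean} if no free move occurs at level $i$ or at level $i^*$. At most $k-1$ of these steps are not clean. If $i$ is clean, then $B_i$ is a single cluster of level $i$, and all its clusters of level $i^*$ have label $i$. The \emph{pattern} of a clean step $i$ consists of the set of times of the free moves in $(t_i,t_{i^*}]$, together with the set of digit sequences leading to these clusters. There are at most $k^22^{Q_k}$ patterns.

Call a clean step $j$ of phase $k$ \emph{matched} if an earlier clean step of that phase has the same pattern. The latest such step is the \emph{model} of $j$. Distinct matched steps have distinct models.

Let $i$ be the model of $j$. We define $h$ on $B_i$. Since $i<j<i^*<j^*$ and the patterns agree, there are no free moves in $(t_i,t_j]$ or in $(t_{i^*},t_{j^*}]$. For $j\leq n\leq i^*$, equality of digit sequences gives a bijection $\iota$ from $\{x[n]\colon x\in B_i\}$ to $\{x[n]\colon x\in B_j\}$. These bijections respect descent, and rule (b) gives
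\begin{equation}\label{eq:copy}
\iota(v)-\iota(v')=\frac{\lambda_j}{\lambda_i}(v-v'),\qquad
\frac{\lambda_j}{\lambda_i}\leq\frac{\lambda_{i+1}}{\lambda_i}=1-\frac1{(i+1)^2}.
\end{equation}
Let $K_v\subseteq B_i$ be a cluster of level $i^*$. The set $K_{\iota(v)}$ is also a cluster of level $j^*$ with label $j$, so it is a $(k+1)$-cell. As $i^*<\nu_{k+1}(i)$, Lemma~\ref{lem:flat} provides a flat mapping of $K_v$ onto it. Together these mappings define a surjection $h\colon B_i\to B_j$.

We check (ii) for $u\in T_{n-1}$ with $n>i$ and $K_u\subseteq B_i$. If $n\leq j$, it holds with $\mu=0$ because $B_j$ is a cluster of level $j$. If $j<n\leq i^*$, then $h(x)[n]=\iota(x[n])$ and we apply~\eqref{eq:copy}. If $n>i^*$, it holds by flatness.

After the matched sets $B_j$ are removed, what is left of $\bigcup_{I_{k-1}<n\leq I_k}O_n$ consists of at most
\[
Q_k\bigl(1+(k-1)+k^22^{Q_k}\bigr)\leq2k^2Q_k2^{Q_k}
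\]
$(k+1)$-cells, all with labels greater than $I_{k-1}$. For $k\geq2$ this bound equals $\Lambda_{k-1}\leq E_{k-1}(1)$. The set $K_q$ contains $E_{k-1}(1)$ clusters whose level and label are both $\nu_{k-1}(1)$. By Lemma~\ref{lem:flat}, we can let $h$ map a different one of these clusters flatly onto each remaining cell. The clusters used for different $k$ are disjoint, because they leave the line of descent with label $1$ at different levels. For $k=1$ there are no free moves up to time $t_{I_2}$, so the only remaining cell is $B_3$. We let $h$ map the cluster $K_{q'}$, which has level and label $2$, flatly onto it.

Doing this for all $k$ defines $h$ on a family of disjoint clusters, which we call \emph{sources}. Their images cover $K_o\setminus\{\omega\}$, and a source of level $l$ is mapped into some $O_{l'}$ with $l'>l$. Send all other points of $K$, including $\omega$, to $\omega$. Then $h(K)=K_o$, and (i) holds with $G\equiv o$.

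Condition (ii) has been verified whenever $K_u$, $u\in T_{n-1}$, lies in a source of level at most $n-1$. For any other $u\in T_{n-1}$, every source meeting $K_u$ has level at least $n$. So $h(x)[n]=\omega[n]$ for all $x\in K_u$, and (ii) holds with $\mu=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:nonporous}, it suffices to show that the set $K\in\F$ fixed above belongs to $\W_{|S|-1}$. There are no free moves in phase $1$, so for each $w\in T_2\setminus\{o\}$ the set $K_w$ is a $1$-cell with the label of $w$.

By Lemma~\ref{lem:flat}, there are flat mappings of $K_o$ onto $K_q$ and of $K_q$ onto $K_{q'}$. Sending the rest of $K$ to one point of $K_{q'}$, we get a mapping of $K$ onto $K_q\cup K_{q'}$ which satisfies (ii). It satisfies (i) with
\[
G(x)=q'+\Bigl(1-\frac{\|x-o\|}{\dist(o,S\setminus\{o\})}\Bigr)^+(q-q'),
\]
and $\lip(G)<1$ by~\eqref{eq:seed}.

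For $w\in S\setminus\{o,q,q'\}$, we map $K_o$ flatly onto $K_w$ and the rest of $K$ to one point of $K_w$. Here (ii) holds again, and (i) holds with $G\equiv w$.

Together with Lemma~\ref{lem:centre}, we have $|S|-1$ mappings $K\to K$ whose images cover $K$. By Lemma~\ref{lem:extension}, they extend to weak contractions $C\to C$.
\end{proof}

We turn to the proofs of the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The first assertion is Lemma~\ref{lem:main} with $S=\{o,q,q'\}$. A non-empty open set $\mathcal U$ contains a finite set of at least two rational points from the interior of $C$. Call two of them $o$ and $q$, and add a rational point $q'$ so close to $q$ that the resulting set $S$ satisfies~\eqref{eq:seed} and belongs to $\mathcal U$. Now apply Lemma~\ref{lem:main} with $\kappa$ so small that the closed $\kappa$-ball around $S$ lies in $\mathcal U$.
\end{proof}

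\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The sets with at most $N$ points form a lower porous set. Indeed, replacing one point by $N+1$ equally spaced points on a segment of length $\varepsilon$ starting there produces a hole of radius $\varepsilon/(2N)$. So we need only consider infinite attractors.

For $N\geq1$ and rationals $a,\gamma>0$, let $\mathcal A=\mathcal A(N,a,\gamma)$ consist of the sets $K\in\K(C)$ with the following two properties. First, $K=\bigcup_{i=1}^Nf_i(K)$ for non-expansive mappings $f_i\colon K\to K$ such that
\begin{equation}\label{eq:gap}
\|f_i(x)-f_i(y)\|\leq\|x-y\|-\gamma\qquad\text{whenever }\|x-y\|\geq a.
\end{equation}
Secondly, $K$ contains points $x_1,\dots,x_{2N+1}$ with mutual distances greater than $a$ such that
\begin{equation}\label{eq:lacunary}
\|x_j-x_l\|>\|x_{j'}-x_{l'}\|\qquad\text{whenever }j<\min\{l,j',l'\}.
\end{equation}
Every infinite $K\in\W_N$ belongs to one of these sets. To see this, take an accumulation point $x$ of $K$ and points of $K$ with $0<\|x_{j+1}-x\|<\|x_j-x\|/4$, then choose $a$, and obtain $\gamma$ by compactness. It remains to prove that $\mathcal A$ is lower porous.

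Fix $K\in\mathcal A$ and its points $x_j$. Since $C$ is convex with non-empty interior, Riesz's lemma gives $c\in(0,1)$ such that, for all small $\varepsilon$, each set $C\cap B(x_j,\varepsilon)$ contains infinitely many points with mutual distances at least $c\varepsilon$. Let $S_0$ be a finite $\varepsilon$-net of $K$. For $j=1,\dots,2N+1$, choose a finite set $S_j$ of such points in $C\cap B(x_j,\varepsilon)$ with
\[
|S_j|>N(|S_0|+\dots+|S_{j-1}|).
\]
The union $K'$ of $S_0,\dots,S_{2N+1}$ satisfies $d_H(K,K')\leq\varepsilon$.

Suppose that $d_H(K',L)<c\varepsilon/4$ for some $L\in\mathcal A$, with mappings $g_1,\dots,g_N$. The sets $L_s=L\cap B(s,c\varepsilon/4)$, $s\in K'$, are non-empty, cover $L$ and have diameter at most $c\varepsilon/2$. Fix $j\geq1$ and pick one point from each $L_s$ with $s\in S_j$. These points are more than $c\varepsilon/2$ apart, so each set $g_i(L_s)$ contains at most one of them. Hence one of them lies in no $g_i(L_s)$ with $s\in S_0\cup\dots\cup S_{j-1}$. This gives $i(j)\leq N$, an index $j'\geq j$ and a point $y_j\in L$ with
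\[
\|y_j-x_{j'}\|<2\varepsilon,\qquad\|g_{i(j)}(y_j)-x_j\|<2\varepsilon.
\]
Three indices have the same value of $i(j)$. Among them are $j<l$ such that either $j'=j$ and $l'=l$, or $j'>j$ and $l'>l$. In the first case $\|y_j-y_l\|\geq a$ for small $\varepsilon$, and~\eqref{eq:gap} gives $\gamma\leq8\varepsilon$. In the second case
\[
\|x_j-x_l\|\leq\|x_{j'}-x_{l'}\|+8\varepsilon.
\]
In view of~\eqref{eq:lacunary}, both are impossible once $\varepsilon$ is below a bound independent of $L$. So $\mathcal A$ has $c/4$-holes near $K$ at all small scales.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gifs}]
All partitions in this proof are finite and have non-empty compact parts. Call a partition \emph{separated} if the largest diameter of a part is less than the least distance between two parts. Let $\mathcal G_n$ consist of the sets $K\in\K(M)$ which have a partition $\mathcal P$ into parts of diameter less than $1/n$ with the following property: for each $P\in\mathcal P$, some separated partition refining $\mathcal P$ has $a$ parts inside $P$ and $b$ parts outside $P$, where $a>n(b+1)^n$.

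The set $\mathcal G_n$ is open, because partitions pass to nearby compact sets with only small changes in diameters and distances. It is also dense. Given a finite set $\{x_1,\dots,x_r\}$, add finitely many points near $x_1$, then near $x_2$, and so on, and let the $t$-th part of $\mathcal P$ consist of $x_t$ and the points added near it. If enough points are added in turn $t$, the partition into singletons at that moment serves for this part. Points of later turns can be added so close to their centres that the partitions already found, with the new points joined to those centres, remain separated.

Suppose that $K\in\bigcap_n\mathcal G_n$ and $K=\bigcup_{i=1}^Nf_i(K^m)$ for weak contractions $f_i$. Note that $K$ is infinite. Let $Y_s$ be the set of $x\in K$ such that $x=f_i(z)$ for some $i$ and some $z\in K^m$ with at least $s$ coordinates equal to $x$. Then $Y_0=K$, whereas $Y_m$ has at most $N$ points. Choose $s<m$ with $Y_s=K\neq Y_{s+1}$, and let $x_0\in K\setminus Y_{s+1}$.

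For $n\geq\max\{N,m\}$, let $P$ be the part containing $x_0$ of a partition witnessing $K\in\mathcal G_n$. If $n$ is large enough, then $f_i(z)\in P$ implies that at most $s$ coordinates of $z$ lie in $P$, since otherwise compactness would give $x_0\in Y_{s+1}$. Thus every $x\in P$ can be written as $f_i(z)$, where $s$ coordinates of $z$ equal $x$ and the others lie outside $P$.

Take the separated partition associated with $P$. In each of its $a$ parts inside $P$, choose a point $x$ with such a representation. Record the index $i$ and, for each coordinate of $z$, either that it equals $x$ or the part containing it. There are at most $N(b+1)^m<a$ possible records. So two points $x=f_i(z)$ and $x'=f_i(z')$ in different parts $A$ and $A'$ have the same record.

For $y\in K$, let $z(y)$ arise from $z$ by replacing the coordinates equal to $x$ by $y$. Then $\varphi(y)=f_i(z(y))$ is a weak contraction of $K$. Let $\delta$ be the largest diameter of a part. The tuple $z(y)$ is within $\delta$ of $z$ if $y\in A$, and within $\delta$ of $z'$ if $y\in A'$. As the partition is separated, $\varphi(A)\subseteq A$ and $\varphi(A')\subseteq A'$. Applying $\varphi$ to a pair of points realising $\dist(A,A')$ gives a contradiction.
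\end{proof}

\begin{remark}
The number two in Theorem~\ref{thm:finite} is optimal, since $\W_1$ consists of singletons. For $C=[0,1]^d$ with the Euclidean norm, the attractors of systems of strict contractions form a $\sigma$-lower porous set by~\cite[Theorem~3.1]{KKS}. Hence the members of $\W_2$ which are not such attractors already form a set which is not $\sigma$-upper porous. In particular it is not $\sigma$-strongly porous, which answers the question at the end of~\cite{KK}.
\end{remark}

\end{document}
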